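\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\J{\mathcal J}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\jz}{\langle z\rangle}

\title{Existence and Stability of Rationally Connected\\ Almost Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed symplectic manifolds of dimension at least 6 that are covered by $J$--holomorphic spheres for an open set of compatible $J$. The only condition is the existence of a spherical class of positive area and positive Chern number, and then $J$ can be chosen so that every finite set lies on a sphere. This gives negative answers to Zinger's questions on uniruled and rationally connected symplectic manifolds.
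\end{abstract}

\section{Introduction}

Since Gromov's paper \cite{Gr}, questions about rational curves on a projective manifold have had a symplectic meaning. A K\"ahler form is compatible with many almost complex structures, each with its own holomorphic spheres, and Gromov--Witten invariants detect spheres that survive every deformation. In the projective case the property of being covered by spheres always survives, by a theorem of Koll\'ar \cite{Ko} and Ruan \cite{Ru}.

\begin{theorem}\label{thm:KR}
Let $X$ be a projective manifold with K\"ahler form $\omega$, and suppose that a rational curve passes through every point. Then some genus zero Gromov--Witten invariant in a nonzero class with a point insertion is nonzero. Hence $X$ is covered by $J$--holomorphic spheres for every compatible $J$.
\end{theorem}

Koll\'ar conjectured that, among K\"ahler structures, rational connectedness is a symplectic deformation invariant as well; see \cite{Vo,Ti} for threefolds. Zinger \cite[\S1]{Zi} asked whether integrability is needed at all. Suppose that for one compatible $J$ on a closed symplectic manifold there is a connected rational $J$--holomorphic curve through every point, respectively through every pair of points.
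\begin{enumerate}[(Q1)]
\item Does the same hold for every compatible $J$?
\item Is there a nonzero genus zero Gromov--Witten invariant with one, respectively two, point insertions?
\end{enumerate}

We show that all four answers are negative, even if the hypothesis holds for an open set of $J$ and the curves are irreducible and regular. In fact, from dimension 6 on, this hypothesis is equivalent to a topological condition.

Let $\J$ be the space of $\omega$--compatible almost complex structures with the $C^\infty$ topology. A $J$--holomorphic sphere is a nonconstant $J$--holomorphic map $u:S^2\to X$. It is \emph{regular} if the linearized operator $D_u$ is surjective.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge6$. The following are equivalent.
\begin{enumerate}[(a)]
\item There is $A\in\pi_2(X)$ with $\omega(A)>0$ and $c_1(A)>0$.
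\item For all $J$ in a nonempty open subset of $\J$, every point of $X$ lies on a $J$--holomorphic sphere.
\item For all $J$ in a nonempty open subset of $\J$, every finite subset of $X$ lies on a regular $J$--holomorphic sphere.
\end{enumerate}
The open set in (c) can be chosen so that, in addition, every $J$--holomorphic map defined near the closed unit disc is a uniform limit on that disc of $J$--holomorphic spheres.
\end{theorem}

If $X$ is simply connected, (a) says that $c_1$ is not a nonpositive real multiple of $[\omega]$. In general, (a) holds after blowing up one point, because a line in the exceptional divisor has Chern number $n-1$.

\begin{corollary}\label{cor:zinger}
The following K\"ahler manifolds satisfy (c), although their complex structures are not uniruled and their genus zero Gromov--Witten invariants in nonzero classes with a point insertion all vanish:
\begin{enumerate}[(i)]
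\item the blow-up at a point of any non-uniruled projective manifold of complex dimension at least 3, for example of an abelian threefold;
\item a smooth hypersurface of bidegree $(d,d)$ in $\C\P^2\times\C\P^2$, $d\ge4$, with a K\"ahler form in the class of $\cO(1,2)$.
\end{enumerate}
Thus (Q1) and (Q2) have negative answers, both for points and for pairs of points.
\end{corollary}

The manifolds in (ii) are simply connected and of general type. The blown-up torus has infinite fundamental group, in contrast with the bound of Li and Pusey-Nazzaro \cite{LP} for manifolds that are rationally connected in the sense of curve-counting invariants. Theorem \ref{thm:main} fails in dimension 4. On the blow-up of $T^4$, every spherical homology class is a multiple of the exceptional class, so positivity of intersections allows at most one simple sphere for each $J$.

The closest earlier examples we know are the twistor spaces of closed hyperbolic 4--manifolds \cite{Re,FP}. They have $c_1=0$ and are fibred by holomorphic spheres for a special compatible $J$, so they already contradict the one-point forms of (Q1) and (Q2). But those spheres are not regular, the covering disappears for generic $J$, and the fibres do not join general pairs of points. When (a) fails, we do not decide whether such special structures exist. Nor do our results bear on Koll\'ar's conjecture, which concerns integrable structures.

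Our starting point is the method of Hind and von Bergmann \cite{HvB}. They prescribe the Cauchy--Riemann operator on the normal bundle of a sphere and realize it by an almost complex structure. From dimension 6 on, an $h$--principle lets them choose solutions first and the structure afterwards. They use this freedom to destroy superregularity, the property that the kernel of the normal operator contains a frame, and with it a foliation by spheres. We use the same freedom to create one sphere with a very large kernel. A sphere whose kernel realizes every 1--jet at a critical point will be called a \emph{tooth} (Definition \ref{def:tooth}).

The main work is to spread teeth from a thin tube over all of $X$. We prove that the set of points carrying a tooth has a Hartogs property: it contains the centre of any holomorphic disc whose boundary it contracts. A second $h$--principle then supplies enough discs.

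The Hartogs property comes from grafting many teeth onto a map that is not holomorphic. This idea is due to Donaldson \cite{Do} and was developed for almost complex targets by Gournay \cite{Go}. The word ``tooth'' comes from the combs of Koll\'ar, Miyaoka and Mori \cite{KMM}. Gournay's approximation theorem assumes that suitable spheres pass through almost every point, which is what we want to prove. We need a version that uses spheres only over an open subset and produces a new tooth, and we prove it in full. The Levi condition that supplies the discs is familiar from complex analysis; see \cite{DF}.

Section \ref{sec:graft} contains the grafting theorem. In Section \ref{sec:J} we construct the almost complex structure and deduce Theorem \ref{thm:main} and Corollary \ref{cor:zinger}.

\section{Grafting of Holomorphic Spheres}\label{sec:graft}

In this section $X$ is a closed symplectic manifold of any dimension and $J$ is tame.

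\subsection{Spheres with Surjective Jet Evaluation}

Write $S^2=\C\cup\{\infty\}$, $z=s+it$ and $\jz=(1+|z|^2)^{1/2}$. Realize $(TX,J)$ as a complex subbundle of $X\times\C^m$, and let $\Pi(x)$ be the orthogonal projection onto $T_xX$. This gives a Hermitian metric and a Hermitian connection $\Pi d$, which we use for geodesics and parallel transport. Vector fields along a map become $\C^m$--valued functions.

For $u:\C\to X$ put $\db_Ju=\frac12(u_s+Ju_t)$. For a vector field $\xi$ along $u$, let $F_u(\xi)$ be the parallel transport of $\db_J(\exp_u\xi)$ back to $u$, and let $D_u=dF_u(0)$. Then $D_u\xi$ is $\Pi(u)\db\xi$ plus a torsion term that is bilinear in $du$ and $\xi$. Consequently
\begin{equation}\label{eq:D}
\begin{aligned}
|D_u\xi-\db\xi|&\le C|du||\xi| &&\text{if }\xi=\Pi(u)\xi,\\
|D_u(\Pi(u)\xi)-\Pi(u)\db\xi|&\le C|du||\xi| &&\text{for any }\xi:\C\to\C^m.
\end{aligned}
\end{equation}
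Since $d(\exp_u\xi)$ is linear in the pair $(du,d\xi)$, we also have
\begin{equation}\label{eq:F}
F_u(\xi)=\db_Ju+D_u\xi+R_1(u,\xi)\,du+R_2(u,\xi)\,d\xi .
\end{equation}
Here $R_1$ and $R_2$ are fixed smooth functions, vanishing at $\xi=0$ to second and first order respectively.

Set $\|f\|_Y=\|\jz^2f\|_{L^4(\C)}$. Let $u:S^2\to X$ be smooth with $du(\infty)=0$. Then $|du|=O(\jz^{-3})$ on $\C$, so $\|du\|_Y<\infty$. Let $Y_u$ be the space of vector fields $f$ along $u|_\C$ with $\|f\|_Y<\infty$. Let $E_u$ be the space of $W^{1,4}_{\rm loc}$ vector fields $\xi$ along $u|_\C$ that tend to zero at infinity and satisfy $\|d\xi\|_Y<\infty$. Morrey's inequality, summed over dyadic annuli, gives
\begin{equation}\label{eq:decay}
|\xi(z)|\le C\jz^{-3/2}\|d\xi\|_Y .
\end{equation}
For a finite set $P\subset\C$, let $E_u^P\subset E_u$ consist of the fields vanishing on $P$.

\begin{lemma}\label{lem:fredholm}
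The operator $D_u:E_u^P\to Y_u$ is Fredholm. For any nonempty open $\Omega\subset\C$, its image has a complement consisting of smooth fields compactly supported in $\Omega$.

If $u$ is holomorphic, $J$ is integrable near its image, and $H^1(u^*TX\otimes\cO(-2))=0$, then $D_u:E_u\to Y_u$ is onto.
\end{lemma}

\begin{proof}
Use the coordinate $w=1/z$ near $\infty$. There $\|f\|_Y$ is comparable to the $L^4$ norm of the form $w^{-1}f\,d\bar z$. By Hardy's inequality, the condition defining $E_u$ near $w=0$ says that $w^{-1}\xi$ is of class $W^{1,4}$ and vanishes at $w=0$.

So $D_u$ is a Cauchy--Riemann operator $W^{1,4}\to L^4$ on $u^*TX\otimes\cO(-1)$, with bounded zeroth order term, restricted to the sections vanishing on $P\cup\{\infty\}$. It is therefore Fredholm. In the integrable case it is the Dolbeault operator, and for $P=\emptyset$ its cokernel is $H^1(u^*TX\otimes\cO(-2))$.

A functional on $Y_u$ that annihilates the image is represented by a locally integrable solution of $D_u^*\sigma=0$ on $\C\setminus P$. If it also annihilates all test fields in $\Omega$, then $\sigma=0$ by unique continuation. Thus these test fields span the cokernel.
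\end{proof}

\begin{definition}\label{def:tooth}
A \emph{tooth} at $x\in X$ is a $J$--holomorphic map $b:S^2\to X$ such that $b(\infty)=x$, $db(\infty)=0$, and $D_b:E_b\to Y_b$ is onto. We write $U_J$ for the set of points at which there is a tooth.
\end{definition}

A tooth is nonconstant, because $\int\db\xi=0$ for all $\xi$ satisfying \eqref{eq:decay} with $\|d\xi\|_Y<\infty$. It is regular, because $Y_b$ is dense among the $L^4$ forms on $S^2$ and the usual linearized operator has closed range.

We use the implicit function theorem in the form given by Graves \cite{Gv}. Let $D$ be a bounded operator between Banach spaces such that every $f$ has a preimage of norm at most $c\|f\|$. Let $F$ be a $C^1$ map on the closed ball of radius $r$. Suppose that $F-D$ is $\frac1{2c}$--Lipschitz and $2c\|F(0)\|<r$. Then $F$ has a zero $\xi$ with $\|\xi\|\le2c\|F(0)\|$, and $dF(\xi)$ is onto with constant $2c$.

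\begin{remark}\label{rmk:tooth}
If $\xi\in E_u$ is uniformly small, $F_u(\xi)=0$, and $dF_u(\xi)$ is onto, then $v=\exp_u\xi$ is a tooth at $u(\infty)$. Indeed, $v$ is smooth on $\C$ by elliptic regularity and has finite energy, so it extends smoothly over $\infty$ \cite[Theorems B.4.1 and 4.1.2]{MS}. By \eqref{eq:decay} we have $v(\infty)=u(\infty)$ and $dv(\infty)=0$. The derivative of $\exp$ and parallel transport identify $E_u$ with $E_v$, $Y_u$ with $Y_v$, and $dF_u(\xi)$ with $D_v$.
\end{remark}

\begin{lemma}\label{lem:open}
The set of pairs $(J,x)$ with $x\in U_J$ is open. For fixed $J$ and compact $G\subset U_J$, there are a constant $C$ and teeth $b_x$ at all $x\in G$ such that
\[
|db_x|\le C\jz^{-3},\qquad \dist(b_x(z),x)\le C\jz^{-2},
\]
and every $f\in Y_{b_x}$ equals $D_{b_x}\xi$ for some $\xi$ with $\|d\xi\|_Y\le C\|f\|_Y$.
\end{lemma}

\begin{proof}
Let $b$ be a tooth for $(J,x)$ and let $(J',x')$ be nearby. Choose a diffeomorphism $\phi$, $C^\infty$--close to the identity, with $\phi(x)=x'$. Form the map $F_b:E_b\to Y_b$ using $\phi^*J'$ in place of $J$, keeping the same connection. Since $\|db\|_Y<\infty$, the new map is $C^1$--close to the old one near $0$. It therefore has a small zero $\xi$, at which its derivative is onto with a uniform constant. So $b'=\phi\circ\exp_b\xi$ is a tooth for $(J',x')$.

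These maps $b'$ are bounded in $W^{1,4}(S^2)$, hence in $C^2(S^2)$ by elliptic estimates. As $db'(\infty)=0$, the pointwise bounds hold uniformly for $x'$ near $x$. Finitely many such neighborhoods cover $G$.
\end{proof}

The next theorem is the analytic heart of the paper. Note that $u_0(\infty)$ is not assumed to lie in $U_J$.

\begin{theorem}\label{thm:graft}
Let $u_0:S^2\to X$ be smooth with $du_0(\infty)=0$. Let $\Omega\subset\C$ be a nonempty bounded open set with smooth boundary. Assume that $u_0(\overline\Omega)\subset U_J$ and that $\db_Ju_0$ has compact support in $\Omega$. Let $P\subset\C\setminus\overline\Omega$ be finite.

Then for every $\eta>0$ there is a tooth $v$ at $u_0(\infty)$ such that $v=u_0$ on $P$ and $\dist(v,u_0)<\eta$ outside $\Omega$.
\end{theorem}

\subsection{The Approximate Solution}

We insert one tooth in each square of a fine grid. The teeth are made large enough that any bounded error is small in the norm adapted to them.

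For small $h>0$ set
\[
\eps=h^{8/5},\qquad W=\eps^{3/2}h^{-5/2}=h^{-1/10}.
\]
We will use that
\begin{equation}\label{eq:scales}
\eps/h\to0,\qquad \eps^2\le h^3,\qquad W\to\infty,\qquad Wh^{1/4}\to0 .
\end{equation}
Below, $C$ denotes constants that do not depend on $h$, on the square, or on an auxiliary parameter $K\ge1$. Constants $C_K$ may depend on $K$.

Tile $\C$ by closed squares of side $h$. Let $Q_j$, $j\in I$, be those contained in $\Omega$, with centres $z_j$, and let $T$ be their union. Write $r_j=|z-z_j|$. By Lemma \ref{lem:fredholm}, fix a finite dimensional complement $Z\subset C_c^\infty(\Omega,u_0^*TX)$ to $D_{u_0}(E_{u_0}^P)$. For small $h$, the set $T$ contains the supports of $\db_Ju_0$ and of all elements of $Z$.

Let $b_j$ be the tooth at $x_j=u_0(z_j)$ given by Lemma \ref{lem:open} for $G=u_0(\overline\Omega)$, and put $\beta_j(z)=b_j((z-z_j)/\eps)$. By \eqref{eq:scales},
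\begin{equation}\label{eq:tail}
\dist(\beta_j,x_j)\le Ch,\qquad |d\beta_j|\le C\qquad\text{where }r_j\ge h/4 .
\end{equation}
Define $u$ to be $\beta_j$ where $r_j\le h/4$, and $u_0$ outside all the discs $r_j\le h/3$. On each intermediate annulus, interpolate in normal coordinates at $x_j$ with a cutoff whose gradient is $O(1/h)$. Then
\begin{equation}\label{eq:u}
\begin{aligned}
&|du|\le C,\quad \dist(u,\beta_j)\le Ch &&\text{on }Q_j\cap\{r_j\ge h/4\},\\
&\dist(u,u_0)\le C\Big(h+\frac{\eps^2}{\eps^2+r_j^2}\Big) &&\text{on }Q_j .
\end{aligned}
\end{equation}

For a function $f$ on $\C$ put
\[
[f]_j=\eps^{-3/2}\big\|(\eps^2+r_j^2)f\big\|_{L^4(Q_j)} .
\]
This is the $Y$--norm of $\zeta\mapsto\eps\,(1_{Q_j}f)(z_j+\eps\zeta)$. Define
\[
\|f\|_h=\inf\Big\{\|f_0\|_Y+\max_{j\in I}[f_1]_j\ :\ f=f_0+f_1,\ f_1=0\text{ outside }T\Big\}.
\]
We use this norm on $Y_u$, and the norm $\|\xi\|=\sup|\xi|+\|d\xi\|_h$ on $E_u^P$. For fixed $h$ they are equivalent to the previous norms.

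If $|g|\le|f_0|+|f_1|$, then $g=g_0+g_1$, where $g_i=g\,|f_i|/(|f_0|+|f_1|)$ satisfies $|g_i|\le|f_i|$. So $\|f\|_h$ depends only on $|f|$, and monotonically. The same formula shows that a vector field along $u$ can be decomposed into vector fields along $u$.

Let $\Omega_K$ be the closed $2Kh$--neighborhood of $\Omega$.

\begin{lemma}\label{lem:norms}
Fix $K$ and let $h$ be sufficiently small.
\begin{enumerate}[(i)]
\item $[f]_j\le W^{-1}h^{-1/2}\|f\|_{L^4(Q_j)}\le W^{-1}\sup_{Q_j}|f|$.
\item Suppose that $f$ vanishes outside $\Omega_K$ and $\|f\|_{L^4(Q)}\le aWh^{1/2}$ for every square $Q$ of the tiling. Then $\|f\|_h\le2a$. This applies in particular if $f$ vanishes outside $\Omega_K$ and $|f|\le aW$.
\item $[du]_j\le C$, $\ \|du\|_h\le C$, and $\|\db_Ju\|_h\le C/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\eps^2+r_j^2\le h^2$ on $Q_j$.

For (ii), the part of $f$ on $T$ contributes at most $a$, by (i). Any other square meeting $\Omega_K$ lies within $(2K+3)h$ of $\partial\Omega$, so there are at most $C_K/h$ such squares. On their union $f$ has $Y$--norm at most $C_KaWh^{1/4}$, which is at most $a$ for small $h$.

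For (iii), note that $[d\beta_j]_j\le\|db_j\|_Y\le C$. Together with \eqref{eq:u} and (i), this bounds $[du]_j$. Outside $T$ we have $du=du_0$. Finally, $\db_Ju$ vanishes outside $T$ and on the discs $r_j\le h/4$, and it is bounded elsewhere.
\end{proof}

\subsection{Inverting the Linearized Operator}

We solve $D_u\xi=f$ in two steps. The operator $D_{u_0}$ moves the error into $T$, and the teeth then absorb it.

\begin{lemma}\label{lem:outer}
If $f\in Y_u$ and $\|f\|_h<1$, then $f=D_u\xi+g$, where $\xi\in E_u^P$, $\|\xi\|\le C$, the field $g$ vanishes outside $T$, and $[g]_j\le C$ for all $j$.
\end{lemma}

\begin{proof}
Write $f=f_0+f_1$ in $Y_u$, with $\|f_0\|_Y\le1$, $f_1=0$ outside $T$, and $[f_1]_j\le1$. By the choice of $Z$,
\[
\Pi(u_0)f_0=D_{u_0}\xi_0+e,\qquad \xi_0\in E_{u_0}^P,\quad e\in Z,
\]
with $\sup|\xi_0|+\|d\xi_0\|_Y+\sup|e|\le C$. Put $\xi=\Pi(u)\xi_0$. Then $|d\xi|\le|d\xi_0|+C|du|$, so $\|\xi\|\le C$.

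Let $g=f-D_u\xi$. Outside $T$ we have $u=u_0$ and $e=f_1=0$, so $g=0$ there. On $Q_j$, the two inequalities \eqref{eq:D} give
\[
D_u\xi=\Pi(u)\Pi(u_0)f_0+O(1+|du|).
\]
Since $f_0=\Pi(u)f_0$, it follows that
\[
|g|\le|f_1|+C\dist(u,u_0)|f_0|+C(1+|du|).
\]
By \eqref{eq:u} and Lemma \ref{lem:norms}(i), the middle term has $[\,\cdot\,]_j$--norm at most $C(h^{1/2}W^{-1}+\eps^{1/2})$. The other terms have bounded norm by Lemma \ref{lem:norms}.
\end{proof}

\begin{lemma}\label{lem:inner}
Fix $K\ge1$ and let $h$ be sufficiently small. Suppose that $g\in Y_u$ vanishes outside $T$ and $[g]_j\le1$ for all $j$. Then there is $\xi\in E_u^P$ with
\[
\|\xi\|\le C_K,\qquad \|D_u\xi-g\|_h\le CK^{-1/2}+C_KWh .
\]
\end{lemma}

\begin{proof}
Put $g_j=1_{Q_j}\Pi(\beta_j)g$. Rescaling Lemma \ref{lem:open} gives a vector field $\xi_j$ along $\beta_j$, defined on all of $\C$, with
\[
D_{\beta_j}\xi_j=g_j,\qquad \eps^{-3/2}\|(\eps^2+r_j^2)\,d\xi_j\|_{L^4(\C)}\le C .
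\]
By \eqref{eq:decay} we have $|\xi_j|\le C$. Using $\eps^{3/2}=Wh^{5/2}$, we also get
\begin{equation}\label{eq:xi}
|\xi_j|\le CWh\,(h/r_j)^{3/2},\qquad \|d\xi_j\|_{L^4(r_j\ge h/4)}\le CWh^{1/2}.
\end{equation}
Let $\chi_j$ be a cutoff that equals $1$ for $r_j\le Kh$ and $0$ for $r_j\ge2Kh$, with $|d\chi_j|\le2/(Kh)$. Define
\[
\xi=\Pi(u)\sum_{j\in I}\chi_j\xi_j .
\]
This field is supported in $\Omega_K$, so it vanishes on $P$ for small $h$. Each square of the tiling meets the supports of at most $CK^2$ of the $\chi_j$. By \eqref{eq:xi},
\begin{equation}\label{eq:cut}
\sum_j|d\chi_j||\xi_j|\le CK^2\cdot\frac{Wh\,K^{-3/2}}{Kh}=CWK^{-1/2}.
\end{equation}

We first bound $\xi$. Clearly $\sup|\xi|\le C_K$, and
\[
|d\xi|\le C_K|du|+\sum_j1_{Q_j}|d\xi_j|+\sum_j1_{\C\setminus Q_j}|d(\chi_j\xi_j)| .
\]
The first term has norm at most $C_K$, by Lemma \ref{lem:norms}(iii). The second has norm at most $C$, since $[d\xi_j]_j\le C$. The third has norm at most $C_K$, by \eqref{eq:xi}, \eqref{eq:cut} and Lemma \ref{lem:norms}(ii).

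Next we estimate the error. On the disc $r_j\le h/4$ we have $u=\beta_j$, so $D_u(\Pi(u)\xi_j)=g$ exactly. Outside this disc, \eqref{eq:D}, \eqref{eq:tail} and \eqref{eq:xi} give
\[
D_u(\Pi(u)\xi_j)=\Pi(u)g_j+O\big(Wh(1+|du|)\big).
\]
Moreover $|\Pi(u)g_j-1_{Q_j}g|\le Ch\,1_{Q_j}|g|$, by \eqref{eq:u}. Multiply by $\chi_j$, which is $1$ on $Q_j$, sum over $j$, and use \eqref{eq:cut} for the derivatives of the cutoffs. This yields
\[
|D_u\xi-g|\le Ch|g|+C_KWh\,(1_{\Omega_K}+|du|)+CWK^{-1/2}1_{\Omega_K}.
\]
Parts (ii) and (iii) of Lemma \ref{lem:norms} now give the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graft}]
Apply Lemma \ref{lem:outer} and then Lemma \ref{lem:inner}. If $\|f\|_h<1$, we obtain $\xi\in E_u^P$ with $\|\xi\|\le C_K$ and
\[
\|D_u\xi-f\|_h\le CK^{-1/2}+C_KWh .
\]
Fix $K$ so that the first term is at most $1/4$. For small $h$ the second term is at most $1/4$ as well. Iterating and summing a geometric series, we find a constant $c$, independent of $h$, such that every $f\in Y_u$ has a preimage in $E_u^P$ of norm at most $c\|f\|_h$.

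Let $R=F_u-D_u$. If $\|\xi\|,\|\xi'\|\le r\le1$, then \eqref{eq:F} gives the pointwise estimate
\[
|R(\xi)-R(\xi')|\le C\big(r|du|+|d\xi|\big)|\xi-\xi'|+Cr|d\xi-d\xi'| .
\]
Since $\|du\|_h\le C$, the map $R$ is $Cr$--Lipschitz on this ball. Fix $r$, independently of $h$, so that $Cr\le1/(2c)$.

We have $\|F_u(0)\|_h\le C/W\to0$. So for small $h$ the implicit function theorem gives a zero $\xi\in E_u^P$ with $\|\xi\|=O(1/W)$, at which $dF_u$ is onto. By Remark \ref{rmk:tooth}, $v=\exp_u\xi$ is a tooth at $u_0(\infty)$. It agrees with $u_0$ on $P$ and is $O(1/W)$--close to $u_0$ outside $\Omega$.
\end{proof}

The Hartogs property follows at once.

\begin{corollary}\label{cor:hartogs}
Let $f$ be $J$--holomorphic near a closed disc centred at $0$. If the boundary loop of $f$ lies in $U_J$ and is contractible in $U_J$, then $f(0)\in U_J$.
\end{corollary}

\begin{proof}
Rescale so that the disc has radius $1$. Put $u_0(z)=f(z^{-2})$ for $|z|\ge1$, and extend $u_0$ smoothly over the unit disc with values in $U_J$. Then $u_0(\infty)=f(0)$ and $du_0(\infty)=0$. Since $U_J$ is open, Theorem \ref{thm:graft} applies with $\Omega$ a disc of radius slightly larger than $1$.
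\end{proof}

\section{Construction of the Almost Complex Structure}\label{sec:J}

Until the final proofs, assume that $X$ is connected, $2n\ge6$, and condition (a) of Theorem \ref{thm:main} holds. Our goal is a structure $J\in\J$ with $U_J=X$.

\subsection{A Sphere with Prescribed Normal Operator}

As in \cite{HvB}, we choose a linear model first and build the almost complex structure from it.

Replacing $A$ by a multiple, assume that $c_1(A)\ge n+1$. Choose integers $a_1,\dots,a_{n-1}\ge1$ with sum $c_1(A)-2$. Let $N$ be the total space of $\bigoplus_i\cO(a_i)\to\C\P^1$, with its standard $SU(2)$--invariant fibre metric. Write $N_r$ for the closed disc bundle of radius $r$.

\begin{lemma}\label{lem:seed}
There are $J_0\in\J$ and $r>0$ such that $N_{3r}$ embeds holomorphically in $(X,J_0)$.
\end{lemma}

\begin{proof}
We use Gromov's theorem on isosymplectic immersions \cite[3.4.2]{PDR}, \cite[Chapter 16]{EM}. It concerns a map $f:(\Sigma,\sigma)\to(X,\omega)$ with $\dim\Sigma<\dim X$ and $f^*[\omega]=[\sigma]$. If $f$ is covered by a fibrewise symplectic monomorphism $T\Sigma\to TX$, then $f$ is homotopic to an immersion that pulls $\omega$ back to $\sigma$.

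Take for $f$ a sphere representing $A$, and for $\sigma$ an area form of total area $\omega(A)$. The monomorphism exists because complex bundles over $S^2$ are classified by rank and degree, so that $TS^2$ is a summand of $f^*TX$. Since $\dim X>4$, a small perturbation of the immersion is an embedded symplectic sphere $S$. Its normal bundle has degree $c_1(A)-2$.

Let $\pi:N\to\C\P^1$ be the projection. The form $\pi^*\sigma+i\partial\db|\cdot|^2$ is K\"ahler near the zero section of $N$. The zero section has the same area and the same normal degree as $S$. By the symplectic neighborhood theorem \cite[\S3.4]{MS2}, the two spheres have symplectomorphic neighborhoods. Transport the complex structure of $N$ to $X$, and extend it from a smaller neighborhood to a compatible structure $J_0$.
\end{proof}

We regard $N_{3r}$ as a subset of $X$. The next lemma allows us to change $J_0$ later with no control on its derivatives.

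\begin{lemma}\label{lem:robust}
There is $\eta>0$ with the following property. If $J\in\J$ equals $J_0$ on $N_r$ and $\|J-J_0\|_{C^0}<\eta$, then $N_{2r}\subset U_J$.
\end{lemma}

\begin{proof}
Let $x\in N_{2r}$. By $SU(2)$--invariance there is a holomorphic chart $(z,y)\in\C\times\C^{n-1}$ of $N$ in which $x=(0,y_0)$ and the squared fibre norm is
\[
\sum_i|y_i|^2(1+|z|^2)^{-a_i}.
\]
The map $f_0(z)=(z,y_0)$ extends to a holomorphic section of $N$. Its norm is largest at $z=0$ and vanishes at $z=\infty$.

Suppose first that $x\in\inter N_r$. Then $b(z)=f_0(z^{-2})$ takes values in $\inter N_r$, where $J=J_0$ is integrable. We have $b(\infty)=x$ and $db(\infty)=0$. The bundle $b^*TX$ is an extension of $\cO(4)$ by $\bigoplus_i\cO(2a_i)$, so $H^1(b^*TX\otimes\cO(-2))=0$. By Lemma \ref{lem:fredholm}, $b$ is a tooth. Hence $\inter N_r\subset U_J$.

For general $x$, choose $R$ so large that $f_0$ maps the circle $|z|=R$ into $\inter N_r$. Let $\Delta$ be the closed disc of radius $R+1$. Choose $\theta>0$ so that every map within $2\theta$ of $f_0$ sends $\Delta$ into $N_{3r}$ and this circle into $\inter N_r$. In the chart, the equation for a $J$--holomorphic map is
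\[
\db f=\tfrac12(i-J(f))f_t .
\]
Let $G:L^4(\Delta)\to W^{1,4}(\Delta)$ be a bounded right inverse of $\db$, normalized by $G\phi(0)=0$.

Let $|x'-x|<\theta$ and put $f_1=f_0+x'-x$. For continuous $g$ with $|g-f_1|\le\theta$, consider the equation
\[
\phi=\tfrac12(i-J(g))\,\partial_t(f_1+G\phi).
\]
If $\eta$ is small, the contraction principle gives a unique solution $\phi\in L^4$. It has norm $O(\eta)$ and depends continuously on $g$. So for small $\eta$, the map $g\mapsto f_1+G\phi$ is a continuous compact self-map of this closed ball in $C^0(\Delta)$.

By Schauder's theorem it has a fixed point $f$. This is a $J$--holomorphic disc, smooth in the interior, with $f(0)=x'$. Its restriction to $|z|=R$ is a loop in the simply connected set $\inter N_r\subset U_J$. Corollary \ref{cor:hartogs} gives $x'\in U_J$.

The bound required of $\eta$ is uniform for $|x'-x|<\theta$, and finitely many such neighborhoods cover $N_{2r}$.
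\end{proof}

\subsection{Concave Level Sets}

We now produce holomorphic discs outside the tube. For a smooth function $\rho$ on $X$, the Levi form is the Hermitian form
\[
L(v)=-d(d\rho\circ J)(v,Jv).
\]
If $f$ is $J$--holomorphic, then the Laplacian of $\rho\circ f$ is $L(f_s)$. At a regular point $x$ of $\rho$, put $H_x=\ker d\rho\cap\ker(d\rho\circ J)$. This is a complex vector space of dimension $n-1$. We call $x$ \emph{concave} for $(\rho,J)$ if $L(v)<0$ for some $v\in H_x$.

\begin{lemma}\label{lem:disc}
If $x$ is concave, there is a $J$--holomorphic disc $f$ with $f(0)=x$ such that $\rho\circ f$ has a strict local maximum at $0$.
\end{lemma}

\begin{proof}
In local coordinates there are small $J$--holomorphic discs with arbitrarily prescribed $f(0)$, $f_s(0)$ and $f_{ss}(0)$ \cite[Proposition 1.1]{IR}. Take $f(0)=x$ and $f_s(0)=v$, where $v\in H_x$ and $L(v)<0$. Then $0$ is a critical point of $\varphi=\rho\circ f$.

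Differentiating $f_t=J(f)f_s$ shows that adding $w$ to $f_{ss}(0)$ adds $d\rho(w)$ to $\varphi_{ss}(0)$ and $d\rho(Jw)$ to $\varphi_{st}(0)$. The covectors $d\rho$ and $d\rho\circ J$ are independent, so we can arrange that $\varphi_{ss}(0)=L(v)/2$ and $\varphi_{st}(0)=0$. Then $\varphi_{tt}(0)=L(v)/2$ as well, and the Hessian is negative definite.
\end{proof}

Choose a Morse function $\rho$ on $X$. Since $X$ is connected, we can compose with a diffeomorphism and assume that all its critical points lie in $\inter N_r$.

\begin{lemma}\label{lem:concave}
For every $\eta>0$ there is $J\in\J$, equal to $J_0$ on $N_r$ and with $\|J-J_0\|_{C^0}<\eta$, such that every point outside $N_{2r}$ is concave for $(\rho,J)$.
\end{lemma}

\begin{proof}
We use convex integration \cite[2.4.3]{PDR}, \cite[Theorem 18.4.1]{EM}. Let $\cR$ be an open set of 1--jets of sections of a fibre bundle. A \emph{principal subspace} is an affine space of jets at a point having a fixed value and a fixed derivative along a given hyperplane. The set $\cR$ is \emph{ample} if, for each principal subspace, every component of its intersection with $\cR$ has the whole subspace as convex hull. Gromov's theorem states that if $\cR$ is open and ample, then any section that lifts continuously to $\cR$ can be $C^0$--approximated by smooth sections whose 1--jets lie in $\cR$.

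Consider the bundle of compatible complex structures over the set of regular points of $\rho$. Concavity depends only on the 1--jet of $J$ and defines an open set $\cR$.

In unitary coordinates, the tangent vectors to the fibre at $J$ are the maps $\dot J(v)=B\bar v$, with $B$ a complex symmetric matrix. Hence $\dot J\mapsto d\rho\circ\dot J$ maps onto $T_x^*X$. Adding $\tau\otimes\dot J$ to the derivative of $J$, where $\tau\in T_x^*X$, adds $\tau\wedge(d\rho\circ\dot J)$ to $d(d\rho\circ J)$. Using a smooth right inverse of $\dot J\mapsto d\rho\circ\dot J$, we can therefore change the formal derivative of $J_0$ so that $L$ becomes negative definite. Thus $J_0$ lifts to $\cR$.

To check ampleness, let $\mathcal P$ be a principal subspace for the hyperplane $\ker\tau$. The form $L|_{H_x}$ depends affinely on the point of $\mathcal P$, so $\mathcal P\setminus\cR$ is convex. If $\tau|_{H_x}=0$, this form is constant on $\mathcal P$, and $\mathcal P\cap\cR$ is either empty or all of $\mathcal P$.

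Otherwise, choose complex coordinates $v_1,\dots,v_{n-1}$ on $H_x$ with $\tau|_{H_x}=\operatorname{Re}v_1$. Since $n\ge3$, there is a real 2--plane of variations $\dot J_\lambda$, $\lambda\in\C$, such that $d\rho\circ\dot J_\lambda=\operatorname{Re}(\lambda v_2)$ on $H_x$. The variation $\dot J_\lambda$ changes $L|_{H_x}$ by
\[
\operatorname{Im}(\lambda\bar v_1v_2).
\]
For large $|\lambda|$ this makes the form indefinite, and the bound on $|\lambda|$ is uniform for starting points in a compact subset of $\mathcal P$.

So in each plane of $\mathcal P$ parallel to this one, the complement of $\cR$ is compact and convex. The part of $\cR$ in that plane is therefore connected, and its convex hull is the plane. Any two of these parts are joined in $\cR$ by a segment translated by a large $\lambda$. Hence $\mathcal P\cap\cR$ is connected with convex hull $\mathcal P$, and $\cR$ is ample.

We obtain a compatible $J'$, as $C^0$--close to $J_0$ as we wish on $X\setminus\inter N_r$, for which every point of that set is concave. The Cayley transform centred at $J_0(x)$ identifies the compatible structures on $T_xX$ with a convex neighborhood of $0$ in a vector space. In these coordinates, multiply $J'$ by a cutoff that is $0$ near $N_r$ and $1$ outside $N_{2r}$. The result is the required $J$.
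\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Take $\eta$ from Lemma \ref{lem:robust} and $J$ from Lemma \ref{lem:concave}. We claim that $U_J=X$.

If not, $\rho$ attains its minimum $c$ on the compact set $X\setminus U_J$ at some point $x$. Then $\{\rho<c\}\subset U_J$. By Lemma \ref{lem:robust} we have $x\notin N_{2r}$, so $x$ is a concave regular point. Choose a coordinate ball $B$ centred at $x$ in which $\rho-c$ is one of the coordinates. Lemma \ref{lem:disc} gives a small $J$--holomorphic disc centred at $x$ whose boundary lies in the half-ball $B\cap\{\rho<c\}$. This half-ball is contractible and contained in $U_J$. Corollary \ref{cor:hartogs} gives $x\in U_J$, a contradiction.

By Lemma \ref{lem:open} and the compactness of $X$, the condition $U_J=X$ defines an open subset of $\J$. We have just shown that it is nonempty. Let $J$ be any element of it.

Given points $x_0,\dots,x_k\in X$, choose distinct $p_1,\dots,p_k\in\C$. Choose a smooth map $u_0:S^2\to X$ that is equal to $x_0$ near $\infty$ and to $x_i$ near $p_i$. Let $\Omega$ be a large open disc with small closed discs around the $p_i$ removed, and let $P=\{p_1,\dots,p_k\}$. Theorem \ref{thm:graft} gives a tooth, hence a regular $J$--holomorphic sphere, through all the $x_i$. This proves (c).

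Next let $f$ be $J$--holomorphic near the closed unit disc. Extend it from a slightly larger disc to a smooth map $u_0:S^2\to X$ that is constant near $\infty$. Theorem \ref{thm:graft}, with $\Omega=\{1<|z|<R\}$ for large $R$, gives the approximation statement.

Clearly (c) implies (b). Finally, suppose that (a) fails. Then every $J$--holomorphic sphere has Chern number at most $0$. For a dense set of $J\in\J$ all simple spheres are regular \cite[Theorem 3.1.6]{MS}. For such $J$, the simple spheres in a class $A$ with one marked point form, modulo reparametrization, a manifold of dimension
\[
2n+2c_1(A)-4\le2n-4 .
\]
Every sphere has the same image as a simple one, and there are only countably many classes. So the union of all $J$--holomorphic spheres has measure zero, and (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zinger}]
In case (i), a line in the exceptional divisor verifies (a), and the blow-up is not uniruled because uniruledness is a birational invariant.

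In case (ii), the Lefschetz hyperplane theorem shows that $X$ is simply connected and that $c_1=(3-d,3-d)$ and $[\omega]=(1,2)$ are linearly independent. So both are positive on some integral homology class, which is spherical by the Hurewicz theorem. The canonical bundle is ample, so $X$ is not uniruled.

In both cases Theorem \ref{thm:main} gives (c). For the integrable structure, on the other hand, a very general point lies on no rational curve. The spaces of genus zero stable maps in nonzero classes through such a point are empty, so the corresponding Gromov--Witten invariants vanish.
\end{proof}

\end{document}
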